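\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}
\title[Singular solutions of the generalized Leray equations]{The sharp regularity threshold for Leray equations with odd viscosity and singular self-similar solutions}
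\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35Q30; 35B65; 35C06; 76D05}

\begin{abstract}
We study the generalized Leray equations in $\RR^3$ with dissipation $(-\Delta)^\alpha$ and odd viscosity $\kappa(-\Delta)^\alpha(\ee_3\times\uu)$. The odd term changes neither the scaling nor the energy identity. For $\kappa=0$, Miao and Zheng proved that weak solutions are smooth when $\frac56\le\alpha\le1$. We show that this holds for every $\kappa$, and that it fails for every $\alpha\in(\frac12,\frac56)$ once $|\kappa|$ is large. The counterexample is an unforced self-similar solution of finite local energy and dissipation which is unbounded at every time. It also yields Leray--Hopf solutions with smooth force and without any regular time. The construction starts from the singular solution of a Lane--Emden equation in $\RR^5$ and resolves a thin layer in frequency space. The case $\kappa=0$, $\alpha<\frac56$ remains open.
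\end{abstract}
\maketitle

\section{Introduction}\label{INTR}

This paper is concerned with the regularity of weak solutions to the generalized Leray problem in $\RR^3$
\begin{equation}\label{Leray}
\left\{\begin{aligned}
&(-\Delta)^{\alpha}(\UU+\kappa\,\ee_3\times\UU)-\frac{2\alpha-1}{2\alpha}\UU-\frac1{2\alpha}\xx\cdot\nabla\UU+\UU\cdot\nabla\UU+\nabla P=\FF,\\
&\Div\UU=0,
\end{aligned}\right.
\end{equation}
where $\alpha\in(\frac12,1]$ and $\kappa\in\RR$. When $\FF=0$, it is the equation for the profile of a forward self-similar solution $\uu=t^{-\frac{2\alpha-1}{2\alpha}}\UU(\xx/t^{\frac1{2\alpha}})$ of
\begin{equation}\label{NS}
\partial_t\uu+\uu\cdot\nabla\uu+(-\Delta)^\alpha(\uu+\kappa\,\ee_3\times\uu)+\nabla p=0,\qquad\Div\uu=0 .
\end{equation}
For $\kappa=0$ these are the fractional Navier--Stokes equations. For $\alpha=1$ the additional term is the \emph{odd viscosity} of a fluid whose constituents spin about $\ee_3$, see \cite{Av,ML,dW}. It is skew-adjoint and has the order of the dissipation. Hence all the systems \eqref{NS} with a given $\alpha$ have the same scaling and the same energy identity.

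On divergence-free fields, the Leray projection of the viscous term is the Fourier multiplier $\cA$ with symbol
\begin{equation}\label{symbol}
A(\xi)=|\xi|^{2\alpha}\Big(I+\kappa\,\frac{\xi_3}{|\xi|}\,\frac{\xi}{|\xi|}\times\Big).
\end{equation}
Self-similar solutions start from divergence-free data $\uu_0=\sigma(\xx/|\xx|)|\xx|^{1-2\alpha}$. As usual, we write
\[
\UU=\UU_0+\VV,\qquad \UU_0=e^{-\cA}\uu_0,
\]
and look for $\VV$ in the energy space $H^\alpha(\RR^3)$.

Let us recall what is known for $\kappa=0$. Large self-similar solutions with $\alpha=1$ were first constructed by Jia and \v Sver\'ak \cite{JS}, and by another method by Korobkov and Tsai \cite{KT}. Lai, Miao and Zheng obtained weak solutions $\VV\in H^\alpha$ for $\alpha>\frac58$ in \cite{LMZ19} and studied their regularity for $\alpha>\frac56$ in \cite{LMZ21}. The endpoint was reached by Miao and Zheng; see also Lai \cite{Lai}.

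\begin{theorem}[\cite{MZ}]\label{thm-MZ}
Let $\kappa=0$, $\FF=0$, $\alpha\in[\frac56,1]$ and $\sigma\in C^{1}(\Sph)$. Then the weak solution $\VV\in H^\alpha(\RR^3)$ of \cite{LMZ19} is smooth, and $|\VV(\xx)|\le C\langle\xx\rangle^{1-4\alpha}$.
\end{theorem}

The exponent $\frac56$ is the one for which $\dot H^\alpha$ is scale invariant. It plays the role of dimension four for the stationary Navier--Stokes equations \cite{Ger}. But a supercritical stationary problem need not have singularities. For $\alpha=1$, smooth stationary solutions exist in dimension five \cite{FR,Str}, and smooth self-similar solutions exist in every dimension $n\ge5$ \cite{LZZ}. These results rest on a maximum principle for the head pressure, of which no analogue is known for $\alpha<1$. For $\alpha\in(\frac12,\frac56)$, Tang and Yu \cite{TY} showed that the singular set of a suitable stationary solution has zero $(5-6\alpha)$-dimensional Hausdorff measure. Whether it can be nonempty is unknown; see the recent discussion in \cite[Section 1.2]{HS}.

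Our goal is to decide whether $\frac56$ is a true threshold. We do this for \eqref{Leray} with $|\kappa|$ large. The main step is to find a stationary solution of \eqref{NS} that is homogeneous of degree $1-2\alpha$. Such a field solves \eqref{Leray} with $\FF=0$, and it belongs to $H^\alpha_{\rm loc}$ precisely when $\alpha<\frac56$.

We first describe the mechanism formally. Consider an axisymmetric field
\[
\uu=-\kappa\mathcal W\,\ee_3\times\xx+\curl(\chi\,\ee_3\times\xx).
\]
As is customary (see, e.g., \cite{HL}), regard $\mathcal W$ and $\chi$ as functions on $\RR^4\times\RR$ that are radial in the first factor. With $\eta=-\Delta_5\chi$, the stationary equations become
\begin{align}
(-\Delta_5)^\alpha\partial_3\chi+\uu\cdot\nabla\mathcal W-2\mathcal W\,\partial_3\chi&=-(-\Delta_5)^\alpha\mathcal W,\label{formal1}\\
\partial_3\big((-\Delta_5)^\alpha\mathcal W-\mathcal W^2\big)&=-\kappa^{-2}\big((-\Delta_5)^\alpha\eta+\uu\cdot\nabla\eta\big).\label{formal2}
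\end{align}
For large $|\kappa|$, equation \eqref{formal2} reduces to the Lane--Emden equation $(-\Delta_5)^\alpha\mathcal W=\mathcal W^2$. Its exponent $2$ is the critical Sobolev exponent of $\RR^5$ exactly when $\alpha=\frac56$. It has the singular solution
\begin{equation}\label{lambda}
\mathcal W=\lambda_\alpha|\xx|^{-2\alpha},\qquad
\lambda_\alpha=4^\alpha\frac{\Gamma(2\alpha)\Gamma(\frac52-\alpha)}{\Gamma(\alpha)\Gamma(\frac52-2\alpha)} .
\end{equation}
Then \eqref{formal1} is a linear equation for the meridional flow, which sustains the swirl against dissipation.

The difficulty is that \eqref{formal1} degenerates on the plane $\xi_3=0$. Its solution behaves like $1/\xi_3$, and this corresponds to a Taylor column along the axis (compare \cite{KO}). So the right side of \eqref{formal2} cannot be neglected in the layer $|\xi_3|\lesssim|\xi|/|\kappa|$. We invert the linear part exactly and estimate the nonlinear terms in norms adapted to this layer. The limiting linear operator turns out to be bidiagonal in a basis of spherical harmonics, and it is invertible as soon as $\alpha\ne\frac56$. This leads to our first result.

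\begin{theorem}\label{thm-sing}
Let $\alpha\in(\frac12,1]$, $\alpha\ne\frac56$. There is $\kappa_0=\kappa_0(\alpha)$ such that for $|\kappa|\ge\kappa_0$ there exist a real axisymmetric field $\uu_*\not\equiv0$ and a function $p_*$, smooth in $\RR^3\setminus\{0\}$ and homogeneous of degrees $1-2\alpha$ and $2-4\alpha$, which satisfy
\begin{equation}\label{steady}
(-\Delta)^\alpha(\uu_*+\kappa\,\ee_3\times\uu_*)+\Div(\uu_*\otimes\uu_*)+\nabla p_*=0,\qquad\Div\uu_*=0
\end{equation}
in the sense of distributions on the whole of $\RR^3$. Moreover,
\[
\kappa^{-1}\uu_*\longrightarrow-\lambda_\alpha\,\ee_3\times\xx\quad\text{in }L^2(\Sph)\quad\text{as }|\kappa|\to\infty .
\]
\end{theorem}

With Theorem \ref{thm-sing} we can locate the threshold. We put $H^\infty=\bigcap_sH^s(\RR^3)$.

\begin{theorem}\label{thm-sharp}
Let $\alpha\in(\frac12,1]$.
\begin{itemize}
\item[(i)] Let $\alpha\ge\frac56$, $\kappa\in\RR$, $\sigma\in C^\infty(\Sph)$ and $\FF\in H^\infty$. If $\UU$ is a weak solution of \eqref{Leray} with $\VV=\UU-\UU_0\in H^\alpha(\RR^3)$, then $\VV\in H^\infty$.
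\item[(ii)] Let $\alpha<\frac56$ and $|\kappa|\ge\kappa_0(\alpha)$. Then regularity fails in the following two ways.
\begin{enumerate}
\item[\rm(1)] For $\FF=0$ and the datum $\uu_0=\uu_*$, which has $\sigma\in C^\infty(\Sph)$, the field $\UU=\uu_*$ is an unbounded weak solution of \eqref{Leray}. The difference $\VV=\UU-\UU_0$ belongs to $\dot H^\alpha(\RR^3)$, and to $H^\alpha(\RR^3)$ if $\alpha>\frac58$. It satisfies $|\VV(\xx)|\le C|\xx|^{1-4\alpha}$. The local energy equality holds: for all $\phi\in C_c^\infty(\RR^3)$,
\begin{equation}\label{LEE}
\int\phi\,\uu_*\cdot(-\Delta)^\alpha(\uu_*+\kappa\,\ee_3\times\uu_*)\,\mathrm d\xx=\int\Big(\frac{|\uu_*|^2}2+p_*\Big)\uu_*\cdot\nabla\phi\,\mathrm d\xx .
\end{equation}
\item[\rm(2)] For $\uu_0=0$ and some $\FF\in H^\infty$, the system \eqref{Leray} has an unbounded weak solution $\UU\in H^\alpha(\RR^3)$ with compact support.
\end{enumerate}
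\end{itemize}
\end{theorem}

For $\kappa=0$ and $\alpha\ge\frac56$, the singular times of a Leray--Hopf solution form a null set \cite{JW}. The same construction shows what can happen below that exponent.

\begin{corollary}\label{coro}
Let $\alpha\in(\frac12,\frac56)$ and $|\kappa|\ge\kappa_0(\alpha)$. There is a time-independent force in $H^\infty\cap\dot H^{-\alpha}$ for which \eqref{NS} has a Leray--Hopf solution that satisfies the energy equality and is unbounded near the origin at every time.
\end{corollary}

\begin{remark}
We do not settle the case $\kappa=0$, $\alpha<\frac56$. Nor do we claim that the datum $\uu_*$ has no other, smooth, self-similar solution. Theorem \ref{thm-sharp} does show that, for $\kappa=0$, a proof of regularity below $\frac56$ must use a property which the odd viscosity destroys. The energy identity, the scaling and the elliptic estimates for the linear part do not suffice. This is a barrier in the spirit of Tao \cite{Tao}, except that here the nonlinearity and the dissipation are left unchanged.
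\end{remark}

\begin{remark}
For $\alpha=1$ and $\kappa=0$ the conclusion of Theorem \ref{thm-sing} is false. By \v Sver\'ak's theorem \cite{Sv}, the only candidates are the Landau solutions, and these carry a point force at the origin. So this rigidity does not survive a large odd viscosity. In the opposite direction, Li, Li and Sun \cite{LLS} proved global regularity on the torus for $\alpha=1$ when $|\kappa|$ is large compared with the data. Our solutions have size $|\kappa|$.
\end{remark}

\noindent\textbf{Notations.} We put $\beta=2\alpha-1\in(0,1]$ and $\langle\xx\rangle=(1+|\xx|^2)^{\frac12}$, and $\PP$ is the Leray projector. The Fourier transform is normalized by $u(\xx)=\int e^{i\xx\cdot\xi}\hat u(\xi)\,\mathrm d\xi$, so that $\widehat{uv}=\hat u*\hat v$. We write $\xi=(\xi_h,\xi_3)$. Weak solutions are solutions in the sense of distributions. In Sections \ref{PRE} and \ref{CONS}, the constants in $\lesssim$ depend only on $\alpha$ and on the exponents involved.

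The paper is organized as follows. Section \ref{PRE} rewrites \eqref{steady} in frequency space and contains the bilinear estimates and the invertibility of the linearization. Section \ref{HighR} proves regularity for $\alpha\ge\frac56$. The singular solutions are constructed and applied in Section \ref{SING}.

\section{Preliminaries and invertibility of the linearization}\label{PRE}

\subsection{Homogeneous fields in frequency space}
For $\xi_h\neq0$ we set
\[
\tau=\tau(\xi)=\frac{\xi_3}{|\xi|},\quad s=\sqrt{1-\tau^2},\quad
\ee_r=\frac{(\xi_h,0)}{|\xi_h|},\quad \ee_\varphi=\ee_3\times\ee_r,\quad\ee_\vartheta=\tau\ee_r-s\ee_3 .
\]
The vectors $\ee_\varphi,\ee_\vartheta$ form an orthonormal basis of $\xi^\perp$. The projections of $\ee_3\times\ee_\varphi$ and $\ee_3\times\ee_\vartheta$ onto $\xi^\perp$ are $-\tau\ee_\vartheta$ and $\tau\ee_\varphi$. This gives \eqref{symbol}.

Let $X_e$ and $X_o$ be the spaces of even and of odd real functions in $L^\infty(-1,1)$. For $a\in X_e$ and $b\in X_o$ we define
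\[
Ta(\xi)=|\xi|^{\beta-3}a(\tau)\,\ee_\varphi,\qquad\Pi b(\xi)=|\xi|^{\beta-3}b(\tau)\,\ee_\vartheta .
\]
The field $f=Ta+\Pi b$ is real, odd, orthogonal to $\xi$, and lies in $L^1+L^2$. Hence $\hat\uu=if$ defines a real, odd, axisymmetric, divergence-free field $\uu\in L^\infty+L^2$ which is homogeneous of degree $-\beta$. We call $\uu$ \emph{the field of $f$}. If $\uu'$ is the field of $f'$, then
\begin{equation}\label{B}
i\,\big(\partial_j(u_j\uu')\big)^\wedge(\xi)=B(f,f')(\xi):=\int_{\RR^3}\big(\xi\cdot f(\zeta)\big)f'(\xi-\zeta)\,\mathrm d\zeta ,
\end{equation}
and this is homogeneous of degree $2\beta-2$. On the unit sphere we put
\begin{align*}
\Sigma(a,a')&=-\tfrac12\,\ee_r\cdot\big(B(Ta,Ta')+B(Ta',Ta)\big),\\
K(b,a)&=\ee_\varphi\cdot\big(B(\Pi b,Ta)+B(Ta,\Pi b)\big),\\
Q(b,b')&=\ee_\vartheta\cdot B(\Pi b,\Pi b').
\end{align*}
The map $B$ commutes with the action of $O(3)$. Rotations about $\ee_3$ show that $\Sigma,K,Q$ depend only on $\tau$. The reflection $\xi_3\mapsto-\xi_3$ shows that $\Sigma,K$ are even and $Q$ is odd. A reflection in a vertical plane changes the sign of $Ta$ and preserves $\Pi b$. Therefore $B(Ta,Ta)$ and $B(\Pi b,\Pi b)$ have no $\ee_\varphi$ component, while the mixed terms are parallel to $\ee_\varphi$. Finally, $B(Ta,Ta)$ is horizontal, so that $\ee_\vartheta\cdot B(Ta,Ta)=-\tau\Sigma(a,a)$.

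It follows that the equation $\cA\uu+\PP\Div(\uu\otimes\uu)=0$ for the field of $Ta+\Pi b$ reads
\[
a+\kappa\tau b=K(b,a),\qquad b-\kappa\tau a=-\tau\Sigma(a,a)+Q(b,b).
\]
With $a=\kappa W$ and $\eps=1/|\kappa|$, it becomes
\begin{equation}\label{system}
\left\{\begin{aligned}
W+\tau b&=K(b,W),\\
\tau W-\eps^2b&=\tau\Sigma(W,W)-\eps^2Q(b,b).
\end{aligned}\right.
\end{equation}

\subsection{Some useful lemmas}
All our estimates follow from one convolution bound.

\begin{lemma}\label{lem-conv}
Let $\beta_1,\beta_2>0$ with $\beta_1+\beta_2\le2$, and let $\gamma_1,\gamma_2\in[0,1)$. For $|\xi|=1$ put
\[
I(\xi)=\int_{\RR^3}\frac{|\zeta|^{\beta_1-3}}{|\tau(\zeta)|^{\gamma_1}}\,\frac{|\xi-\zeta|^{\beta_2-3}}{|\tau(\xi-\zeta)|^{\gamma_2}}\,\mathrm d\zeta .
\]
Then $|\xi_3|\,I(\xi)\lesssim1$. If in addition $\gamma_1<\beta_2$, $\gamma_2<\beta_1$ and $\gamma_1+\gamma_2<1$, then $I(\xi)\lesssim1$.
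\end{lemma}

\begin{proof}
For $\nu,\nu'\in[0,1)$, the integral $J(\nu,\nu')=\int_{-2}^2|y|^{-\nu}|\xi_3-y|^{-\nu'}\mathrm dy$ is always $O(|\xi_3|^{-1})$, and it is bounded if $\nu+\nu'<1$. The integrand of $I$ equals
\[
|\zeta|^{\beta_1+\gamma_1-3}\,|\xi-\zeta|^{\beta_2+\gamma_2-3}\,|\zeta_3|^{-\gamma_1}\,|\xi_3-\zeta_3|^{-\gamma_2}.
\]
Choose $\nu_i$ with $\max\{\gamma_i,1-\beta_i\}<\nu_i<1$.

On $\{|\zeta|\le\frac12\}$ we use $|\zeta|^{\beta_1+\gamma_1-3}|\zeta_3|^{-\gamma_1}\le|\zeta|^{\beta_1+\nu_1-3}|\zeta_3|^{-\nu_1}$. Since $\beta_1+\nu_1>1$, we can integrate in $\zeta_h$, and this region contributes at most $CJ(\nu_1,\gamma_2)$. In the same way, $\{|\xi-\zeta|\le\frac12\}$ contributes at most $CJ(\gamma_1,\nu_2)$.

Elsewhere $|\zeta|\approx|\xi-\zeta|\approx\langle\zeta\rangle$. Integration in $\zeta_h$ produces the factor $\langle\zeta_3\rangle^{\beta_1+\beta_2+\gamma_1+\gamma_2-4}$, so this region contributes at most $CJ(\gamma_1,\gamma_2)+C\int_2^\infty y^{-2}\mathrm dy$.

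This proves the first bound. Under the additional hypotheses we can arrange $\nu_1+\gamma_2<1$ and $\gamma_1+\nu_2<1$, and the second bound follows.
\end{proof}

From now on $\delta=\beta/5$, so that $2\delta<\beta$ and $4\delta<1$. For $\gamma\ge0$ and $\eps\in(0,1]$ we use the norms
\[
\|h\|_\gamma=\big\||\tau|^\gamma h\big\|_{L^\infty},\qquad\|b\|_*=\big\|(|\tau|+\eps)b\big\|_{L^\infty}.
\]
The letter $s$ also denotes the function $\sqrt{1-\tau^2}\in X_e$. The field $g=Ts=|\xi|^{\beta-4}\ee_3\times\xi$ is smooth away from $0$ and homogeneous. Hence
\begin{equation}\label{holder}
|g(\xi)-g(\xi')|\lesssim|\xi-\xi'|^{2\delta}\big(|\xi|^{\beta-2\delta-3}+|\xi'|^{\beta-2\delta-3}\big)\qquad(\xi,\xi'\ne0).
\end{equation}
This follows from the mean value theorem if $|\xi-\xi'|\le|\xi|/2$, and from the triangle inequality otherwise.

\begin{lemma}\label{lem-bil}
For $a,a'\in X_e$, $b,b'\in X_o$ and $\eps\in(0,1]$,
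\begin{align}
\|\Sigma(a,a')\|_{L^\infty}&\lesssim\|a\|_{2\delta}\|a'\|_{2\delta},\label{est-S}\\
\|K(b,a)\|_{L^\infty}&\lesssim\eps^{-\delta}\|b\|_*\|a\|_{2\delta},\label{est-K}\\
\|Q(b,b')\|_{L^\infty}&\lesssim\eps^{2\delta-1}\|b\|_*\|b'\|_*,\label{est-Q}\\
\|K(b,s)\|_{L^\infty}&\lesssim\|b\|_{1+\delta}.\label{est-K0}
\end{align}
Moreover, $\Sigma(s,\cdot):X_e\to X_e$ and $K(\cdot,s):X_o\to X_e$ are compact.
\end{lemma}

\begin{proof}
Write $I_{\gamma_1,\gamma_2}$ for the integral of Lemma \ref{lem-conv} with $\beta_1=\beta_2=\beta$. It increases with $\gamma_1$ and $\gamma_2$, and
\begin{equation}\label{two}
I_{2\delta,2\delta}\lesssim1,\qquad|\xi_3|\,I_{1-\delta,1-\delta}\lesssim1 .
\end{equation}
The first of these bounds gives \eqref{est-S}.

Let $f=\Pi b$. Its horizontal part carries a factor $\tau$. So, for each $\gamma\in[0,1]$,
\begin{equation}\label{fh}
|f_h(\zeta)|\le|\zeta|^{\beta-3}\|b\|_*,\qquad|f_3(\zeta)|\le\eps^{\gamma-1}|\zeta|^{\beta-3}|\tau(\zeta)|^{-\gamma}\|b\|_* .
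\end{equation}
Since $\ee_\varphi$ is horizontal, $f_3$ enters $K$ only together with $\xi_3$:
\begin{equation}\label{Ksplit}
|K(b,a)|\le2\,|f_h|*|Ta|+|\xi_3|\,|f_3*Ta| .
\end{equation}
Now \eqref{two} and \eqref{fh} with $\gamma=1-\delta$ give \eqref{est-K}.

With $f'=\Pi b'$ we have
\[
|Q(b,b')|\le|f_h|*\big(|f'_h|+|f'_3|\big)+|\xi_3|\,|f_3|*\big(|f'_h|+|f'_3|\big).
\]
We use \eqref{fh} with $\gamma=2\delta$ in the first term and with $\gamma=1-\delta$ in the second. The result is $C(\eps^{2\delta-1}+\eps^{-2\delta})\|b\|_*\|b'\|_*$, and \eqref{est-Q} follows because $4\delta<1$.

For \eqref{est-K0}, suppose that $\|b\|_{1+\delta}\le1$. The first term in \eqref{Ksplit} is at most $CI_{\delta,0}\lesssim1$. In the second term we use that $f_3$ is odd in $\zeta_3$. With $\zeta^*=(\zeta_h,-\zeta_3)$, this and \eqref{holder} give
\begin{align*}
|f_3*g|(\xi)&=\frac12\Big|\int f_3(\zeta)\big(g(\xi-\zeta)-g(\xi-\zeta^*)\big)\,\mathrm d\zeta\Big|\\
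&\lesssim\int|\zeta|^{\beta+2\delta-3}|\tau(\zeta)|^{\delta-1}|\xi-\zeta|^{\beta-2\delta-3}\,\mathrm d\zeta .
\end{align*}
By Lemma \ref{lem-conv} the last integral is $O(|\xi_3|^{-1})$, and \eqref{est-K0} is proved.

Finally, let $|f(\zeta)|\le|\zeta|^{\beta-3}$. By \eqref{holder} and Lemma \ref{lem-conv}, the convolutions $f_j*g_l$ are bounded in $C^{2\delta}(\Sph)$, uniformly in $f$. The functions $\Sigma(s,a)$ and $K(b,s)$ are linear combinations of such convolutions with fixed bounded coefficients. So compactness follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{The linearized problem}
We need the Fourier transform of a homogeneous harmonic. If $Y$ is a spherical harmonic of degree $l$ and $-l<d<l+3$, then
\begin{equation}\label{hecke}
\begin{gathered}
\int_{\RR^3}e^{i\xx\cdot\xi}|\xi|^{d-3}Y\Big(\frac\xi{|\xi|}\Big)\mathrm d\xi=i^{\,l}c_l(d)\,|\xx|^{-d}Y\Big(\frac\xx{|\xx|}\Big),\\
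c_l(d)=\pi^{\frac32}2^d\,\frac{\Gamma(\frac{l+d}2)}{\Gamma(\frac{l+3-d}2)},
\end{gathered}
\end{equation}
as homogeneous distributions. For $0<d<3$ this is \cite[Chapter IV, Theorem 4.1]{SW}, and the remaining values follow by analytic continuation. Note that
\begin{equation}\label{crec}
\frac{c_{l+2}(d)}{c_l(d)}=\frac{l+d}{l+3-d},\qquad c_{l+1}(\beta-1)=\frac{c_l(\beta)}{l+3-\beta},\qquad\frac{c_1(2\beta+1)}{c_1(\beta)}=\lambda_\alpha .
\end{equation}

Let $C_k$ be the Gegenbauer polynomials of index $\frac32$. They have the parity of $k$, $C_0=1$, and the functions $sC_k$ are orthogonal in $L^2(-1,1)$. We denote by $[h]_k$ the coefficient of $h$ along $sC_k$. We shall use the classical identities
\begin{equation}\label{geg}
\begin{aligned}
(2k+3)\,tC_k&=(k+1)C_{k+1}+(k+2)C_{k-1},\\
(2k+3)(1-t^2)C_k'&=(k+2)(k+3)C_{k-1}-k(k+1)C_{k+1}.
\end{aligned}
\end{equation}
We set
\[
W_0=\frac{\lambda_\alpha}{c_1(\beta)}\,s,\qquad\mu_j=\lambda_\alpha\frac{c_{j+1}(\beta)}{c_{j+1}(2\beta+1)},\qquad m_k=\frac{(1-\beta)(k+3)+2}{k+3-\beta}\,\mu_{k-1}.
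\]

\begin{lemma}\label{lem-harm}
The field of $TW_0$ is $-\lambda_\alpha|\xx|^{-2\alpha}\ee_3\times\xx$. For even $j\ge0$ and odd $k\ge1$,
\begin{align}
\Sigma(W_0,sC_j)&=\mu_j\,sC_j,\label{Sdiag}\\
K(sC_k,W_0)&=\frac{k+2}{2k+3}\,m_k\,sC_{k-1}+m_k'\,sC_{k+1},\label{Kdiag}
\end{align}
with some real numbers $m'_k$. Furthermore,
\begin{equation}\label{nondeg}
\mu_0=1,\qquad0<\mu_j<\tfrac12\ \ (j\ge2),\qquad1-m_1=\frac{3\beta-2}{4-\beta},\qquad m_k<1\ \ (k\ge3).
\end{equation}
In particular $\Sigma(W_0,W_0)=W_0$.
\end{lemma}

\begin{proof}
Let $\rho=|\xx|$, $t=x_3/\rho$, $r=|\xx_h|$ and $E_k^d=\rho^{-d-1}C_k(t)\,\ee_3\times\xx$. On the unit sphere, the components of $E^d_k$ are spherical harmonics of degree $k+1$. In the variable $\xi$ we have
\[
T(sC_j)=E_j^{3-\beta},\qquad\Pi(sC_k)=-\xi\times E_k^{4-\beta}.
\]
By \eqref{hecke} and \eqref{crec}, the fields of $T(sC_j)$ and $\Pi(sC_k)$ are, respectively,
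\begin{equation}\label{fields}
-(-1)^{\frac j2}c_{j+1}(\beta)E_j^\beta\qquad\text{and}\qquad(-1)^{\frac{k-1}2}\frac{c_k(\beta)}{k+3-\beta}\curl E_k^{\beta-1}.
\end{equation}
The case $j=0$ is the first assertion. For even $j$, formula \eqref{hecke} also gives
\begin{equation}\label{back}
i\big(E_j^{2\beta+1}\big)^\wedge=\frac{(-1)^{j/2}}{c_{j+1}(2\beta+1)}\,sC_j\,\ee_\varphi\qquad\text{on }\Sph .
\end{equation}
We may compute the nonlinear terms pointwise for $\xx\ne0$. Indeed, they are odd distributions, homogeneous of degree $-2\beta-1\ge-3$, and no nonzero distribution of this kind is supported at the origin.

For two swirls $\Omega\,\ee_3\times\xx$ and $\Omega'\,\ee_3\times\xx$, the convective term is $\Omega\Omega'\,\ee_3\times(\ee_3\times\xx)$, in either order. For the fields of $TW_0$ and $T(sC_j)$ it equals
\[
(-1)^{j/2}\lambda_\alpha c_{j+1}(\beta)\,\ee_3\times E_j^{2\beta+1}.
\]
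Since $\ee_3\times\ee_\varphi=-\ee_r$, formulas \eqref{B} and \eqref{back} give \eqref{Sdiag}.

Next let $\uu=\curl(\chi\,\ee_3\times\xx)$, so that $u_r=-r\partial_3\chi$ and $u_3=2\chi+r\partial_r\chi$. For $\uu'=\Omega\,\ee_3\times\xx$,
\[
\uu\cdot\nabla\uu'+\uu'\cdot\nabla\uu=(\uu\cdot\nabla\Omega-2\Omega\,\partial_3\chi)\,\ee_3\times\xx .
\]
If $\chi=\rho^{-\beta}C_k(t)$, then
\[
\uu\cdot\frac\xx\rho=\rho^{-\beta}\big(2tC_k-(1-t^2)C_k'\big),\qquad\partial_3\chi=\rho^{-\beta-1}\big((1-t^2)C_k'-\beta tC_k\big).
\]
Hence, for $\Omega=-\lambda_\alpha\rho^{-1-\beta}$,
\[
\uu\cdot\nabla\Omega-2\Omega\,\partial_3\chi=\lambda_\alpha\rho^{-2-2\beta}\big(2tC_k+(1-\beta)(1-t^2)C_k'\big).
\]
By \eqref{geg}, the last bracket is a combination of $C_{k-1}$ and $C_{k+1}$, in which $C_{k-1}$ has the coefficient $\frac{k+2}{2k+3}\big((1-\beta)(k+3)+2\big)$. Together with \eqref{fields} and \eqref{back}, this gives \eqref{Kdiag}.

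It remains to check \eqref{nondeg}. By \eqref{crec}, $\mu_0=1$ and
\[
\frac{\mu_{j+2}}{\mu_j}=\frac{j+1+\beta}{j+2+2\beta}\cdot\frac{j+3-2\beta}{j+4-\beta}\in(0,1),\qquad\mu_2=\frac{3-2\beta}{8-2\beta}<\frac12 .
\]
Thus $m_1=\frac{6-4\beta}{4-\beta}$, and $m_k\le\frac{k+5}{k+2}\mu_2<\frac45$ for $k\ge3$.
\end{proof}

For $\eps\in(0,1]$ we define operators on $X_e$ by
\[
\Sigma_0h=\Sigma(W_0,h),\qquad K_\eps H=K\Big(\frac{\tau H}{\tau^2+\eps^2},W_0\Big).
\]

\begin{proposition}\label{prop-inv}
The operator $I-2\Sigma_0$ is invertible on $X_e$. If $\beta\ne\frac23$, then $I-K_\eps$ is invertible on $X_e$ for all small $\eps$, and its inverse is bounded uniformly in $\eps$.
\end{proposition}

\begin{proof}
We first extend Lemma \ref{lem-harm} to bounded functions. For $h\in X_e$, $b\in X_o$ and even $j\ge0$, we claim that
\begin{align}
[\Sigma_0h]_j&=\mu_j[h]_j,\label{coefS}\\
[\tau b-K(b,W_0)]_j&=\frac{j+3}{2j+5}(1-m_{j+1})[b]_{j+1}+n_j[b]_{j-1},\label{coefK}
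\end{align}
where the $n_j$ are constants and the last term is absent for $j=0$. By \eqref{geg}, \eqref{Sdiag} and \eqref{Kdiag}, these identities hold for finite combinations of the $sC_k$. Such combinations are weak-$*$ dense, and both sides are weak-$*$ continuous by Fubini's theorem and Lemma \ref{lem-conv}. The claim follows.

By \eqref{coefS} and \eqref{nondeg}, $I-2\Sigma_0$ is injective. Since $\Sigma_0$ is compact, $I-2\Sigma_0$ is invertible.

For $0<\eps'<\eps$ we have
\[
\Big|\frac\tau{\tau^2+\eps'^2}-\frac\tau{\tau^2+\eps^2}\Big|\le\frac{\eps^2}{|\tau|(\tau^2+\eps^2)}\le\frac{\eps^\delta}{|\tau|^{1+\delta}} .
\]
So \eqref{est-K0} gives $\|K_{\eps'}-K_\eps\|\lesssim\eps^\delta$. Each $K_\eps$ is compact by Lemma \ref{lem-bil}. Hence $K_\eps$ converges in norm to a compact operator $K_0$, and it suffices to prove that $I-K_0$ is injective.

Let $H=K_0H$ and $b_\eps=\tau H/(\tau^2+\eps^2)$. Then $\tau b_\eps-K(b_\eps,W_0)\to H-K_0H=0$ boundedly and almost everywhere. For odd $k$ the quotient $C_k/\tau$ is a polynomial, and therefore
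\[
[b_\eps]_k\longrightarrow\ell_k:=\|sC_k\|_{L^2}^{-2}\int_{-1}^1sH\,\frac{C_k}\tau\,\mathrm d\tau .
\]
Passing to the limit in \eqref{coefK}, we find
\[
(1-m_1)\ell_1=0,\qquad\frac{j+3}{2j+5}(1-m_{j+1})\ell_{j+1}+n_j\ell_{j-1}=0\quad(j=2,4,\dots).
\]
Since $\beta\neq\frac23$, none of the numbers $1-m_k$ vanishes, by \eqref{nondeg}. So every $\ell_k$ is zero. The polynomials $C_k/\tau$ span all even polynomials, and we conclude that $H=0$.
\end{proof}

\begin{remark}
The condition $\beta\ne\frac23$, that is $\alpha\ne\frac56$, is used only through $m_1\ne1$. It has a simple meaning. The energy flux of a field of degree $-\beta$ through the sphere of radius $R$ scales like $R^{2-3\beta}$. For $\beta=\frac23$ it is independent of $R$ and cannot compensate any dissipation.
\end{remark}

\section{High regularity for weak solutions when \texorpdfstring{$\alpha\ge\frac56$}{alpha at least 5/6}}\label{HighR}

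In this section we prove Theorem \ref{thm-sharp}(i). Constants may depend on $\kappa$.

We begin with the semigroup, for any $\alpha\in(\frac12,1]$. The symbol $e^{-A(\xi)}$ and its derivatives decay rapidly at infinity, and $\partial^\gamma(e^{-A(\xi)}-I)=O(|\xi|^{2\alpha-|\gamma|})$ near $0$. By a dyadic decomposition, the kernel of $e^{-\cA}$ and all its derivatives are $O(\langle\xx\rangle^{-3-2\alpha})$. Consequently,
\begin{equation}\label{semi}
|h|\le|\xx|^{-m},\ \ 0<m<3\qquad\Longrightarrow\qquad|\nabla^ke^{-\cA}h|\le C_{k,m}\langle\xx\rangle^{-m}\quad(k\ge0).
\end{equation}
Applying this to $\uu_0$ and $\nabla\uu_0$, we get $|\UU_0|\lesssim\langle\xx\rangle^{-\beta}$ and $|\nabla^k\UU_0|\lesssim_k\langle\xx\rangle^{-1-\beta}$ for $k\ge1$. Since $\beta\ge\frac23$, it follows that $\UU_0\cdot\nabla\UU_0\in H^\infty$.

Put $\mathcal L=\cA-\frac\beta{2\alpha}-\frac1{2\alpha}\xx\cdot\nabla$. Then $\mathcal L\UU_0=0$ by scaling, and $\VV$ satisfies
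\begin{equation}\label{Veq}
\mathcal L\VV=\mathbf G:=\PP(\FF-\UU_0\cdot\nabla\UU_0)-\PP\Div(\VV\otimes\VV+\UU_0\otimes\VV+\VV\otimes\UU_0).
\end{equation}
Let $\Delta_q$, $q\ge-1$, be the inhomogeneous Littlewood--Paley blocks \cite{BCD}, with symbols $\varphi_q$, and let $v_q=\|\Delta_q\VV\|_{L^2}$. As in \cite{MZ}, we treat the unbounded drift by localizing in frequency.

\begin{lemma}\label{lem-lin}
For $q\ge0$ we have $2^{2\alpha q}v_q\lesssim\|\Delta_q\mathbf G\|_{L^2}+v_{q-1}+v_q+v_{q+1}$.
\end{lemma}

\begin{proof}
In frequency space, \eqref{Veq} reads
\[
A(\xi)\hat\VV+\frac1{2\alpha}\xi\cdot\nabla\hat\VV+\frac{3-\beta}{2\alpha}\hat\VV=\hat{\mathbf G}.
\]
In particular $\xi\cdot\nabla\hat\VV\in L^2_{\rm loc}(\RR^3\setminus\{0\})$, so we may multiply by $\varphi_q^2\overline{\hat\VV}$ and integrate by parts along rays. The skew part of $A$ does not contribute to the real part of the result. Moreover,
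\[
\operatorname{Re}\int\varphi_q^2\,(\xi\cdot\nabla\hat\VV)\cdot\overline{\hat\VV}\,\mathrm d\xi=-\int\varphi_q\Big(\frac32\varphi_q+\xi\cdot\nabla\varphi_q\Big)|\hat\VV|^2\,\mathrm d\xi .
\]
The right side is at most $Cv_q(v_{q-1}+v_q+v_{q+1})$ in absolute value, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}(i)]
Let $M_q=\sup_{k\ge q}v_k$. Since $\VV\in H^{5/6}$, we have $2^{5k/6}v_k\to0$. Bony's decomposition and Bernstein's inequality give, as $q\to\infty$,
\begin{align*}
\|\Delta_q(\VV\otimes\VV)\|_{L^2}&\lesssim M_{q-4}\Big(\sum_{k\le q+2}2^{\frac{3k}2}v_k+2^{\frac{3q}2}\sum_{k\ge q-3}v_k\Big)=o\big(2^{\frac{2q}3}\big)M_{q-4}.
\end{align*}
All derivatives of $\UU_0$ are bounded. So the same decomposition gives, for every $N$,
\[
\|\Delta_q(\UU_0\otimes\VV)\|_{L^2}\le CM_{q-4}+C_N2^{-Nq}.
\]
We insert these bounds in Lemma \ref{lem-lin} and use $2\alpha-1\ge\frac23$. The result is $v_q\le\eta_qM_{q-4}+C_N2^{-Nq}$, where $\eta_q\to0$. For fixed $N$ and all large $q$, it follows that
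\[
2^{Nq}M_q\le\tfrac12\,2^{N(q-4)}M_{q-4}+C_N .
\]
Hence $2^{Nq}M_q$ is bounded for every $N$, which means that $\VV\in H^\infty$.
\end{proof}

\section{Singular solutions and their application to self-similar solutions}\label{SING}

\subsection{Construction in frequency space}\label{CONS}

\begin{proposition}\label{prop-fix}
Let $\beta\in(0,1]$, $\beta\ne\frac23$. For all small $\eps>0$, the system \eqref{system} has a solution $(W,b)\in X_e\times X_o$ such that
\begin{equation}\label{bounds}
|W-W_0|\lesssim\eps^{\frac{3\delta}2}+\frac\eps{|\tau|+\eps},\qquad|b|\lesssim\frac1{|\tau|+\eps}.
\end{equation}
\end{proposition}

\begin{proof}
We use unknowns $y=(h,H,G)\in X_e\times X_e\times X_o$ that invert the left side of \eqref{system} exactly. Define
\[
Z=\frac{\eps^2H-\eps\tau G}{\tau^2+\eps^2},\qquad w=h+Z,\qquad W=W_0+w,\qquad b=\frac{\tau H+\eps G}{\tau^2+\eps^2}.
\]
Then $W\in X_e$, $b\in X_o$, and a direct calculation gives
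\[
W+\tau b=W_0+h+H,\qquad\tau W-\eps^2b=\tau(W_0+h)-\eps G .
\]
So \eqref{system} holds provided that
\[
W_0+h=\Sigma(W,W),\qquad W_0+h+H=K(b,W),\qquad G=\eps Q(b,b).
\]
Recall that $\Sigma(W_0,W_0)=W_0$. By Proposition \ref{prop-inv}, for small $\eps$ these equations are equivalent to
\begin{equation}\label{fix}
\left\{\begin{aligned}
h&=(I-2\Sigma_0)^{-1}\big(2\Sigma(W_0,Z)+\Sigma(w,w)\big),\\
H&=(I-K_\eps)^{-1}\Big(-W_0-h+K\Big(\frac{\eps G}{\tau^2+\eps^2},W_0\Big)+K(b,w)\Big),\\
G&=\eps Q(b,b).
\end{aligned}\right.
\end{equation}

We equip the space of unknowns with the norm
\[
\|y\|_Y=\|H\|_{L^\infty}+\eps^{-\frac{3\delta}2}\big(\|h\|_{L^\infty}+\|G\|_{L^\infty}\big).
\]
The functions $Z,w,b$ depend linearly on $y$, and
\begin{equation}\label{Zb}
|Z|\le\frac{2\eps}{|\tau|+\eps}\|y\|_Y,\qquad|b|\le\frac2{|\tau|+\eps}\|y\|_Y .
\end{equation}
Therefore
\begin{gather*}
\|Z\|_{2\delta}\lesssim\eps^{2\delta}\|y\|_Y,\qquad\|w\|_{2\delta}\lesssim\eps^{\frac{3\delta}2}\|y\|_Y,\qquad\|b\|_*\lesssim\|y\|_Y,\\
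\Big\|\frac{\eps G}{\tau^2+\eps^2}\Big\|_{1+\delta}\le\eps^{\frac{3\delta}2}\|y\|_Y .
\end{gather*}
The right side of \eqref{fix} has the form $y_0+L_\eps y+N_\eps(y,y)$, with $L_\eps$ linear, $N_\eps$ bilinear and
\[
y_0=\big(0,-(I-K_\eps)^{-1}W_0,0\big),\qquad\|y_0\|_Y\lesssim1 .
\]
We estimate the three components with Lemma \ref{lem-bil}.
\begin{itemize}
\item In the first, \eqref{est-S} bounds the linear part by $C\eps^{2\delta}$ and the bilinear part by $C\eps^{3\delta}$.
\item In the second, \eqref{est-K0} bounds the linear part by $C\eps^{3\delta/2}$, and \eqref{est-K} bounds the bilinear part by $C\eps^{-\delta}\eps^{3\delta/2}$.
\item In the third, \eqref{est-Q} bounds the bilinear part by $C\eps^{2\delta}$.
\end{itemize}
Taking into account the weight $\eps^{-3\delta/2}$ on the first and third components, we obtain
\[
\|L_\eps y\|_Y\lesssim\eps^{\frac\delta2}\|y\|_Y,\qquad\|N_\eps(y,y')\|_Y\lesssim\eps^{\frac\delta2}\|y\|_Y\|y'\|_Y .
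\]
For small $\eps$, the right side of \eqref{fix} is thus a contraction of the closed ball $\|y-y_0\|_Y\le1$ into itself. Its fixed point solves \eqref{system}, and \eqref{bounds} follows from \eqref{Zb}.
\end{proof}

\subsection{Smoothness away from the origin}

\begin{proof}[Proof of Theorem \ref{thm-sing}]
Let $\eps=1/|\kappa|$ be small, let $(W,b)$ be given by Proposition \ref{prop-fix}, and let $\uu_*$ be the field of $f=\kappa TW+\Pi b$. By the derivation of \eqref{system},
\begin{equation}\label{proj}
\cA\uu_*+\PP\Div(\uu_*\otimes\uu_*)=0 .
\end{equation}
The Fourier transforms of both terms are locally integrable functions, so this is an identity of tempered distributions.

Expand $f|_{\Sph}\in L^2$ in spherical harmonics and apply \eqref{hecke} with $d=\beta$. Since $c_l(\beta)\approx(1+l)^{\beta-\frac32}$, we get
\begin{equation}\label{sphere}
\|\uu_*\|_{H^{3/2-\beta}(\Sph)}\lesssim\|f\|_{L^2(\Sph)} .
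\end{equation}
By \eqref{bounds}, $\kappa^{-1}f-TW_0\to0$ in $L^2(\Sph)$. We apply \eqref{sphere} to this difference and use Lemma \ref{lem-harm}. This gives the limit stated in the theorem. In particular $\uu_*\not\equiv0$ for large $|\kappa|$.

Now fix $\kappa$. The space $H^{3/2-\beta}(\Sph)$ embeds in $L^m(\Sph)$ for each finite $m$ with $\frac1m>\frac{2\beta-1}4$. Since $\frac{2\beta-1}4<\frac\beta3$, we may choose such an $m$ in $(\frac3\beta,\frac6\beta)$. By homogeneity, $\uu_*\in L^m_{\rm loc}(\RR^3\setminus\{0\})$, and $\uu_*\otimes\uu_*\in L^1+L^{m/2}$.

The symbol of $-\cA^{-1}\PP\Div$ is smooth away from $0$ and homogeneous of degree $-\beta$. So its kernel $\mathcal K$ is smooth away from $0$ and homogeneous of degree $\beta-3$. We have
\[
\uu_*=\mathcal K*(\uu_*\otimes\uu_*).
\]
Indeed, by \eqref{proj} the two sides differ by a polynomial, and both are homogeneous of degree $-\beta$.

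Near a point $\xx_0\ne0$, split $\uu_*\otimes\uu_*$ with a smooth cutoff. The part which vanishes near $\xx_0$ contributes a function that is smooth near $\xx_0$. To the other part we apply the Hardy--Littlewood--Sobolev inequality. It improves the local integrability of $\uu_*$ from $L^m$ to $L^{m'}$, where
\[
\frac1m-\frac1{m'}=\frac\beta3-\frac1m>0 .
\]
The gain increases with $m$. After finitely many steps the exponent exceeds $6/\beta$, and one more step shows that $\uu_*$ is locally bounded away from $0$. On compactly supported functions, convolution with $\mathcal K$ gains $\beta$ derivatives in the H\"older--Zygmund scale. Iterating again, we obtain $\uu_*\in C^\infty(\RR^3\setminus\{0\})$.

Finally, define $p_*$ by
\[
\hat p_*=i|\xi|^{-2}\,\xi\cdot\Big(\kappa|\xi|^{2\alpha}\ee_3\times\hat\uu_*+\big(\Div(\uu_*\otimes\uu_*)\big)^\wedge\Big).
\]
This is locally integrable and homogeneous of degree $2\beta-3$, and \eqref{proj} becomes \eqref{steady}. The Fourier transform preserves the class of homogeneous distributions that are smooth away from the origin \cite[Theorem 7.1.18]{Hor}. Hence $p_*$ is smooth away from $0$ and homogeneous of degree $-2\beta$.
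\end{proof}

\subsection{Singular self-similar and Leray--Hopf solutions}
In this subsection $\alpha\in(\frac12,\frac56)$, that is, $\beta\in(0,\frac23)$, and $|\kappa|\ge\kappa_0$ is fixed.

\begin{proof}[Proof of Theorem \ref{thm-sharp}(ii)]
(1) By homogeneity, $\beta\uu_*+\xx\cdot\nabla\uu_*=0$. So $(\uu_*,p_*)$ solves \eqref{Leray} with $\FF=0$. It is unbounded, since it is nonzero and homogeneous of negative degree. For $\VV=\uu_*-e^{-\cA}\uu_*$ we have
\[
|\hat\VV(\xi)|\le C\min\{1,|\xi|^{1+\beta}\}\,|\xi|^{\beta-3}.
\]
The function $|\xi|^{1+\beta}|\hat\VV|^2$ is integrable near $0$, and it is integrable at infinity because $\beta<\frac23$. The function $|\hat\VV|^2$ is integrable if $\beta>\frac14$, that is, if $\alpha>\frac58$.

Next, $\VV=\int_0^1e^{-t\cA}\cA\uu_*\,\mathrm dt$. Here $\cA\uu_*$ is smooth away from $0$ and homogeneous of degree $1-4\alpha>-3$. By \eqref{semi} and scaling, $|e^{-t\cA}\cA\uu_*|\le C|\xx|^{1-4\alpha}$ uniformly in $t$. This gives the decay of $\VV$.

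To prove \eqref{LEE}, multiply \eqref{steady} by $\phi\uu_*$ and integrate over $\{|\xx|>R\}$. The integrands are $O(|\xx|^{-1-3\beta})$, hence integrable near $0$. The boundary term is $O(R^{2-3\beta})$, and it vanishes as $R\to0$.

(2) We have $\uu_*=\curl\big(\frac{1}{2-\beta}\uu_*\times\xx\big)$. Take $\psi\in C_c^\infty(\RR^3)$ equal to $1$ on the unit ball, and put
\[
\UU=\frac1{2-\beta}\curl(\psi\,\uu_*\times\xx),\qquad\FF_0=\cA\UU+\PP\Div(\UU\otimes\UU).
\]
The field $\UU$ is divergence-free, has compact support, and equals $\uu_*$ on the unit ball. The differences $\uu_*-\UU$ and $\uu_*\otimes\uu_*-\UU\otimes\UU$ are smooth on $\RR^3$ and homogeneous for large $|\xx|$. So their Fourier transforms decay rapidly at infinity.

This has two consequences. First, $\hat\UU=O(|\xi|^{\beta-3})$ at infinity, and hence $\UU\in H^\alpha$. Second, subtracting \eqref{proj}, we see that $\hat\FF_0$ decays rapidly at infinity. Near $0$ we have $\hat\FF_0=O(|\xi|)$, because $\UU\in L^1\cap L^2$. Thus $\FF_0\in H^\infty\cap\dot H^{-\alpha}$.

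Finally, $\beta\UU+\xx\cdot\nabla\UU$ vanishes on the unit ball, so it belongs to $C_c^\infty$. Hence $\UU$ solves \eqref{Leray} with
\[
\FF=\FF_0-\frac1{2\alpha}(\beta\UU+\xx\cdot\nabla\UU)\in H^\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
With $\UU$ and $\FF_0$ as above, $\uu(\xx,t)=\UU(\xx)$ is a weak solution of \eqref{NS} with force $\FF_0$. It belongs to $L^\infty_tH^\alpha_x$ and is unbounded near the origin for every $t$.

Test the equation with a mollification of $\UU$. The mollifications are $O(|\xx|^{-\beta})$ uniformly, and $|\xx|^{-1-3\beta}$ is locally integrable. So the convective term tends to $\int\Div(\frac12|\UU|^2\UU)\,\mathrm d\xx$. This integral is zero, because the flux through $\{|\xx|=R\}$ is $O(R^{2-3\beta})$. The odd viscosity is skew-adjoint, and we are left with
\[
\|(-\Delta)^{\alpha/2}\UU\|_{L^2}^2=\int\FF_0\cdot\UU\,\mathrm d\xx .
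\]
For a time-independent solution, this is the energy equality on every time interval.
\end{proof}

\end{document}
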